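\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wK}{\widetilde{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

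\title[The periodic Goodwillie tower on finite complexes]{The $v_h$-periodic Goodwillie tower on Finite Complexes: Nilpotence and Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convergence of the $v_h$-periodic Goodwillie tower on a space $X$ forces iterated commutators to vanish in the Morava $K$-theory of $\Omega X$. If $X$ is a simply connected finite complex, then the Hopf algebra $K(h)_*\Omega X$ must be finitely generated and nilpotent, and $X$ must satisfy Poincar\'e duality, both $K(h)$-locally and rationally. This holds at every prime and height, for the telescopic as well as the $K(h)$-local tower. It explains the known divergence on wedges and Moore spaces, and it yields closed homogeneous manifolds on which the tower diverges.
\end{abstract}

\maketitle

\section{Introduction and main results}

Behrens and Rezk \cite{BR,BR2} compute the $v_h$-periodic homotopy groups of a space from its cochains, provided that the Goodwillie tower of the space still converges once $v_h$ has been inverted. Which spaces have this property? The question (see \cite{BR2} and \cite{AC}) has been approached one family at a time. The tower converges on spheres \cite{AM}, and $K(h)$-locally on the groups $SU(k)$ and $Sp(k)$ \cite[\S 8]{BR2}. Brantner and Heuts \cite{BH} proved that it diverges on wedges of spheres, and at height one on the Moore spaces $S^\ell/p$ with $p$ odd and $\ell\geq 5$. Heuts \cite[Theorem 2.11]{He} went on to treat double suspensions of type $h$ complexes with a $v_h$ self-map. These proofs of divergence rest on splitting either a loop space or the tower itself.

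In this paper, we give an obstruction to convergence which needs no such splitting and applies to all simply connected finite complexes. It shows that convergence is exceptional: it can only occur on the chromatic analogues of the elliptic spaces of rational homotopy theory.

Let us fix notation. We work locally at a prime $p$, choose a height $h\geq 1$, and write $K=K(h)$ for Morava $K$-theory. Let $V$ be a finite pointed complex of type at least $h$ with a $v_h$ self-map $v\colon \Sigma^dV\to V$, where $d>0$. The telescopic functor $\Phi_V$ sends a pointed space $Y$ to a spectrum with
\[ \pi_j\Phi_VY=\colim_k\,[\Sigma^{j+kd}V,Y]. \]
It is naturally equivalent to $F(V,\Phi Y)$, where $\Phi$ is the Bousfield--Kuhn functor \cite{Ku}. We write $P_nX$ for the stages of the Goodwillie tower of the identity.

\begin{definition}\label{def:convergence}
We say that the $v_h$-periodic Goodwillie tower \emph{converges on $X$} if at least one of the maps
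\[ \Phi_VX\longrightarrow\holim_n\Phi_VP_nX,\qquad L_K\Phi_VX\longrightarrow \holim_n L_K\Phi_VP_nX \]
is an equivalence for some $V$ of type $h$. Otherwise it \emph{diverges}.
\end{definition}

The first condition is the one used in \cite{BH}, and the second is the one used in \cite{BR2}. We allow either, so our results cover both. By the thick subcategory theorem, each holds for all $V$ of type at least $h$ once it holds for one $V$ of type $h$.

Our first theorem concerns the commutator maps
\[ c_n\colon(\Omega X)^{\wedge n}\longrightarrow\Omega X,\qquad (g_1,\dots,g_n)\longmapsto[g_1,[g_2,\dots,[g_{n-1},g_n]\dots]]. \]

\begin{theorem}[\ref{cor:nilpotence}]\label{thm:A}
Let $X$ be a simply connected space with countable homotopy groups on which the $v_h$-periodic Goodwillie tower converges. For every map $W\to\Omega X$ from a connected finite complex, the iterated commutator $W^{\wedge n}\to\Omega X$ is zero in reduced $K(h)$-homology for all large $n$.
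\end{theorem}

For finite complexes much more is true. Following F\'elix, Halperin and Thomas \cite{FHT1}, we call a Hopf algebra \emph{elliptic} if it is finitely generated and nilpotent; the precise form is Definition \ref{def:elliptic}. We write $D_X$ for Klein's dualising spectrum \cite{Kl}. A finite complex is a Poincar\'e complex exactly when $D_X$ is a sphere.

\begin{theorem}[\ref{thm:finite}]\label{thm:B}
Let $X$ be a simply connected finite complex on which the $v_h$-periodic Goodwillie tower converges. Then the Hopf algebra $K(h)_*\Omega X$ is elliptic. Moreover, $K(h)_*D_X$ is one-dimensional, so that $X$ is a $K(h)$-local Poincar\'e complex.
\end{theorem}

This gives tests for divergence which involve only ordinary homology.

\begin{theorem}[\ref{thm:ordinary}]
Let $X$ be a simply connected finite complex on which the $v_h$-periodic Goodwillie tower converges.
\begin{enumerate}
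\item The algebra $H^*(X;\Q)$ satisfies Poincar\'e duality.
\item If $\dim X<2p^h-2$, then so does $H^*(X;\F_p)$.
\item If $H_*(\Omega X;\Z_{(p)})$ is torsion-free, then $X$ is rationally elliptic.
\end{enumerate}
\end{theorem}

Duality and rational ellipticity together do not ensure convergence:

\begin{theorem}[\ref{thm:Lie}]
Let $G\subset U(k)$ be a compact connected Lie group with $p$-torsion in its integral homology. There is a height $h$ at which the periodic Goodwillie tower diverges on $BG$, and on the closed manifolds $U(N)/(G\times U(N-k))$ for all large $N$.
\end{theorem}

A countability argument, which develops the one used for Moore spaces in \cite{BH}, shows that convergence kills long Samelson products in periodic homotopy. The difficulty is to transfer this information to homology. Most classes in $K_*\Omega X$ are not represented by periodic homotopy classes, and those which are may need larger and larger coefficient complexes $V$. In Section \ref{sec:commutators}, we solve the first problem by showing that commutators lower the bar filtration, so that long commutators become highly iterated homology suspensions. The second is solved in Section \ref{sec:splitting} by the following stable statement.

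\begin{proposition}[\ref{thm:splitting}]
For every finite spectrum $W$ there is a finite spectrum $C$ of type $h$ such that $W\wedge v^{-1}C$ is a finite wedge of suspensions of $v^{-1}C$.
\end{proposition}

In Section \ref{sec:finite}, we pass from Theorem \ref{thm:A} to Theorem \ref{thm:B}, and Section \ref{sec:examples} contains the applications.

\begin{remark}
Testing commutators in Morava $K$-theory goes back to Hopkins' work on finite $H$-spaces \cite{Ho}. Section \ref{sec:finite} is modelled on the depth arguments of \cite{FHLT,FHT1}, with countability taking over the role of the grading. Section \ref{sec:splitting} uses the vanishing line techniques of Hopkins and Smith \cite{HS,Ra}, and Lemma \ref{lem:powers} can be seen as a general form of the survival of the classes $v_{h+i}$ in the homotopy of $y(h)$ \cite{MRS}. For a comparison of periodic homotopy and homology in terms of equivalences rather than commutators, see \cite{BHS}.
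\end{remark}

\begin{remark}
Our conditions are necessary. We expect that ellipticity of $K(h)_*\Omega X$ is also sufficient for convergence on a finite complex, but we do not prove this. Nor do we know how to remove the hypothesis on torsion from part (3) above.
\end{remark}

\section{Splitting Finite Spectra}\label{sec:splitting}

The goal of this section is Theorem \ref{thm:splitting}, whose $K(h)$-local analogue would be much easier. By a \emph{telescope} we mean a spectrum $v^{-1}C$ with $C$ finite of type at least $h$. Telescopes are closed under suspensions, cofibres, and smash products with finite spectra or with one another. A $K$-equivalence between telescopes is an equivalence.

We write $E$ for Morava $E$-theory of height $h$, $\mathbb{G}$ for its stabiliser group, and $\overline E=E/\mathfrak m$ for the associated two-periodic Morava $K$-theory. A ring spectrum $R$ is \emph{descendable} if the fibre $J$ of its unit has the property that $J^{\wedge m}\to\Sph$ is null for some $m$. We begin by recalling a standard vanishing line.

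\begin{lemma}\label{lem:line}
For every $\lambda>0$ there is a nonzero finite spectrum $Y$, with cells in even nonnegative dimensions, such that $\Ext^{s,t}_{MU_*MU}(MU_*,MU_*Y)=0$ for $t<\lambda s$.
\end{lemma}

\begin{proof}
Let $P$ be the quotient of the Steenrod algebra by the ideal generated by the Bockstein. Choose a finite sub-Hopf algebra $P'$ such that $P/\!/P'$ vanishes in positive degrees below $\lambda$. For large $a$ and $b$, the product of the two-dimensional generators spans a free $P'$-submodule of $U=\widetilde H^*((\CP^a)^{\wedge b};\F_p)$. It is necessarily a summand, with complement $U'$ say. By J.~Smith's construction \cite[Appendix C]{Ra}, there is an idempotent $e\in\Z_{(p)}[\Sigma_k]$ with $eU^{\otimes k}\neq0$ and $eU'^{\otimes k}=0$. It splits off a nonzero summand $Y$ of a smash power whose cohomology is free over $P'$.

If a connective $P$-module $N$ is free over $P'$, then $P\otimes_{P'}N$ is free over $P$. The kernel of its map to $N$ is again free over $P'$, and its connectivity is greater by at least $\lambda$. Hence $\Ext_P^{s,t}(N,\F_p)=0$ for $t<\lambda s$. This applies to the tensor product of $H^*Y$ with any connective module, and so to the input of the algebraic Novikov spectral sequence of $Y$.
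\end{proof}

\begin{lemma}\label{lem:descendable}
Let $A$ be a finite spectrum of type at least $h$, with a $v_h$ self-map $v$ of degree $d>0$. Suppose that $g\colon A\to\Sph$ becomes null in $L_h\Sph$. Then there is a descendable $\mathbf E_2$-ring $R$ in which $gv^j$ becomes null for some $j$.
\end{lemma}

\begin{proof}
Put $F^wY=\Tot\tau_{\geq w}(MU^{\wedge\bullet+1}\wedge Y)$. This is a lax symmetric monoidal functor from spectra to filtered spectra (cf.\ \cite{GIKR}). If $Y$ is finite and connective, then $F^wY=Y$ for $w\leq0$, and $\pi_{w-s}(F^wY/F^{w+1}Y)=\Ext^{s,w}(MU_*,MU_*Y)$. For $Y$ as in Lemma \ref{lem:line}, the spectrum $F^wY$ is therefore $(w-w/\lambda)$-connective.

We first lift $gv^j$ to high filtration. Let the cells of $A$ lie in dimensions $[a,b]$, and set $s=b-a+2$. The spectrum $T_s=\Tot_sMU^{\wedge\bullet+1}$ is a finite extension of $MU$-modules, and $L_h^fMU\simeq L_hMU$. So inverting $v$ on $F(A,T_s)$ has the same effect as applying $L_h$, and $gv^j$ becomes null in $T_s$ for large $j$. Fix such a $j$ with $w=jd+b+3>0$, and put $A'=\Sigma^{jd}A$. The fibre of
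\[ \Sph/F^w\Sph=\Tot\tau_{<w}MU^{\wedge\bullet+1}\longrightarrow\Tot_s\tau_{<w}MU^{\wedge\bullet+1} \]
has homotopy only in degrees at most $w-s-2=jd+a-1$, that is, below the cells of $A'$. Thus $gv^j$ lifts to a map $A'\to F^w\Sph$.

Now work in modules over $\mathbf 1=F^\bullet\Sph$. Write $B(n)$ for the free module on a spectrum $B$ placed in filtration $n$. Our lift is a map $\tilde g\colon A'(w)\to\mathbf 1$. Let $\tilde R$ be the free $\mathbf E_2$-algebra on the unital object $\cof(\tilde g)$. Its underlying spectrum $R$ is an $\mathbf E_2$-ring in which $gv^j$ is null.

The cofibre of $\mathbf 1\to\tilde R$ has an exhaustive filtration with quotients
\[ \bigl(\mathrm{Conf}_i(\mathbb R^2)_+\wedge(\Sigma A')^{\wedge i}\bigr)_{h\Sigma_i}(iw),\qquad i\geq1. \]
The extended power appearing here is finite, of dimension at most $i(w-2)+(i-1)$. Let $\tilde J$ be the fibre of $\mathbf 1\to\tilde R$, and take $Y$ as in Lemma \ref{lem:line} with $\lambda=2w$. Then $\tilde J^{\otimes m}\otimes Y(0)$ has an exhaustive filtration with quotients $B_i(iw)$ for $i\geq m$, where $B_i$ is finite of dimension at most $i(w-1)+\dim Y$. Since $F^{iw}Y$ is $(iw-i/2)$-connective, the spectrum $F(B_i,F^{iw}Y)$ is $(i/2-\dim Y)$-connective. For large $m$, every module map $\tilde J^{\otimes m}\otimes Y(0)\to F^\bullet Y$ is therefore null. Passing to underlying spectra, we find that $J^{\wedge m}\wedge Y\to Y$ is null.

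The finite spectra for which this holds for some $m$ form a thick subcategory. It contains $Y$, which has type $0$, and so it contains $\Sph$.
\end{proof}

Fix a generalised Moore spectrum $M$ of type $h$ with a homotopy associative and commutative multiplication \cite{De}. Then $E_0M=E_0/I$ is a finite ring.

\begin{lemma}\label{lem:powers}
Let $\cB$ be an $\mathbb N$-graded $\mathbf E_2$-ring whose pieces $\cB_k$ are finite spectra, and put $S=\cB\wedge v^{-1}M$. Let $x\in E_0S_k$ be fixed by $\mathbb G$. For some power $q$ of $p$, there is a class $f\in\pi_0S_{qk}$ which has the same image as $x^q$ in $\overline E_0S$.
\end{lemma}

\begin{proof}
We will use the following familiar principle twice (cf.\ \cite[\S 3]{MNN}). Let $R$ be an $\mathbf E_2$-ring and let $S'$ be a homotopy commutative graded ring spectrum in which $p^e=0$. Assume that $J^{\wedge m}\wedge S'\to S'$ is null for some $m$. If the two images of $y\in\pi_0(R\wedge S')$ in $\pi_0(R\wedge R\wedge S')$ agree, then $y^q$ comes from $\pi_0S'$ for some power $q$ of $p$. Indeed, $y$ is a central class on the zero line of the multiplicative $R$-based Adams spectral sequence. If such a class survives to one page, then its $p^e$-th power survives to the next, and the lengths of the differentials are bounded.

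First take $R=E$ and $S'=L_hS$. The nilpotence hypothesis is a theorem of Hopkins and Ravenel \cite[Chapter 8]{Ra}, and $\pi_0(E\wedge E\wedge S_k)$ consists of the continuous functions $\mathbb G\to E_0S_k$. So a power of $x$ comes from a class $x'\in\pi_0L_hS$.

Let $C_h$ be the fibre of $\Sph\to L_h\Sph$. The obstruction to lifting $x'$ to $S$ is a class $y\in\pi_{-1}(C_h\wedge S)$. As $C_h\wedge C_h\simeq C_h$, it lifts to $\pi_{-1}(A\wedge C_h\wedge S)$ for some finite spectrum $A$ mapping to $C_h$. Apply Lemma \ref{lem:descendable} to the map $A\wedge DM\to\Sph$ which is adjoint to $A\to\Sph\to M$. We obtain a descendable $\mathbf E_2$-ring $R$ for which $A\to\Sph\to R\wedge v^{-1}M$ is null. Since $C_h\wedge S$ is a module over $v^{-1}M$, the class $y$ vanishes in $R\wedge C_h\wedge S$. Hence the image of $x'$ in $\pi_0(R\wedge L_hS)$ lifts to a class $x''\in\pi_0(R\wedge S)$.

The two images of $x''$ in $\pi_0(R\wedge R\wedge S)$ differ by a class which is killed by $L_h$. This class is nilpotent by \cite[Theorem 3]{HS}, because $S$ is $K(i)$-acyclic for $i\neq h$. As $p$ is nilpotent too, the two images of a suitable $p$-power of $x''$ agree. The principle now provides $f\in\pi_0S$ mapping to a power of $x''$. Finally, $\overline E_0S\to\overline E_0(R\wedge S)$ is injective by the K\"unneth theorem, so $f$ has the asserted image.
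\end{proof}

Let $X(m)$ be the Thom spectrum of $\Omega SU(m)\to\Omega SU\simeq BU$. These are $\mathbf E_2$-rings with colimit $MU$.

\begin{proposition}\label{prop:module}
For every $m\geq2$ there is an $X(m)$-module whose underlying spectrum is a nonzero telescope.
\end{proposition}

\begin{proof}
Let $F_{m,k}\subset\Omega U(m)$ be the space of polynomial loops of degree $k$. It is a finite complex with even cells, $F_{m,1}=\CP^{m-1}$, and the homology of $\coprod_kF_{m,k}$ is the symmetric algebra on $H_*\CP^{m-1}$ \cite{Mi}. By \cite{HY}, this disjoint union is an $\mathbf E_2$-subalgebra of $\Omega U(m)$. Its Thom spectrum, for the map to $\Omega U\simeq\Z\times BU$, is a graded $\mathbf E_2$-ring $\cB$ with
\[ E_0\cB=E_0[b_0,\dots,b_{m-1}]. \]
Here the $b_i$ have weight one and correspond to the cells of $\cB_1$, in increasing order. If we invert the bottom cell $b_0$ and take the part of weight zero, we obtain $X(m)$.

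Put $S=\cB\wedge v^{-1}M$. An element of $\mathbb G$ sends $b_i$ to a unit multiple of itself plus a linear combination of $b_0,\dots,b_{i-1}$. The orbit of $b_i$ in the finite group $E_0S_1$ is finite, and the product of its members is invariant. For $1\leq i<m$, Lemma \ref{lem:powers} therefore gives a class $f_i\in\pi_0S$, homogeneous in weight, with image $x_i\otimes1$ in $\overline E_*\cB\otimes\overline E_*M$. Up to a unit, $x_i$ is a monic polynomial of positive degree in $b_i$, with coefficients in $\overline E_0[b_0,\dots,b_{i-1}]$.

Since $\cB$ is an $\mathbf E_2$-ring, $f_i$ acts $\cB$-linearly on $N\wedge v^{-1}M$ for every graded $\cB$-module $N$. Put $N^0=\cB$, and let $N^i$ be the cofibre of the action of $f_i$ on $N^{i-1}\wedge v^{-1}M$. The $x_i$ form a regular sequence. By induction, $\overline E_*N^i$ is a nonzero finite sum of shifts of $\overline E_*\cB/(x_1,\dots,x_i)$. Thus $N=N^{m-1}$ has $\overline E$-homology which is nonzero, finitely generated and free over $\overline E_*[b_0]$.

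Every piece $N_k$ is a telescope. For large $k$ it is nonzero, and $b_0\colon\Sigma^2N_k\to N_{k+1}$ is a $K$-equivalence, hence an equivalence. The part of $N[b_0^{-1}]$ of weight zero is the module we want.
\end{proof}

\begin{theorem}\label{thm:splitting}
For every finite spectrum $W$ there is a finite spectrum $C$ of type $h$ such that $W\wedge v^{-1}C$ is a finite wedge of suspensions of $v^{-1}C$.
\end{theorem}

\begin{proof}
Choose $m_0$ such that $v_1,\dots,v_h$ lift to $\pi_*X(m_0)$. For $m_0\leq m\leq\infty$, set
\[ B_m=X(m)[v_h^{-1}]/(p,v_1,\dots,v_{h-1}), \]
where $X(\infty)=MU$. The $MU$-module $B_\infty$ has a unital multiplication \cite{St}, and its homology of any spectrum is free over its coefficients \cite{JW}. A basis therefore gives an equivalence of perfect $MU[v_h^{-1}]$-modules
\[ \textstyle\bigvee_i\Sigma^{a_i}B_\infty\simeq W\wedge B_\infty. \]
An equivalence of perfect modules over a filtered colimit of rings is defined at a finite stage, so the same holds for some $B_m$.

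Tensor this equivalence with the $X(m)$-module $N$ of Proposition \ref{prop:module}. On the $K$-homology of any $X(m)$-module, the classes $p,v_1,\dots,v_{h-1}$ act by zero and $v_h$ acts invertibly. Hence $B_m\otimes_{X(m)}N$ is a nonzero telescope, and it has the required property.
\end{proof}

We will use the theorem in the following unstable form.

\begin{corollary}\label{cor:coefficients}
Let $W$ be a finite pointed complex. There is a finite pointed complex $C$ of type $h$, with a $v_h$ self-map, such that:
\begin{enumerate}
\item some map $C\to S^N$ is surjective on $\wK_*$;
\item for every $n$, the maps of spaces $\Sigma^aC\to W^{\wedge n}\wedge C$, with $a\geq0$, are jointly surjective on $\wK_*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Smash the spectrum of Theorem \ref{thm:splitting} with its dual, so that evaluation gives (1) stably. After composition with powers of $v$, the inclusions of the wedge summands come from finitely many stable maps $\Sigma^{a_i}C\to W\wedge C$ with $a_i\geq0$. All these maps, and $v$ itself, are realised by maps of spaces once $C$ has been suspended often enough. This gives (2) for $n=1$, and we obtain the general case by composing.
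\end{proof}

\section{Commutators in Morava $K$-theory}\label{sec:commutators}

In this section, $X$ is simply connected and $G$ is a topological group equivalent to $\Omega X$. We isolate the only consequence of convergence that we need.

\begin{definition}
The space $X$ is \emph{$v_h$-nilpotent} if for every $V$ of type at least $h$ there is an $n$ such that $c_n$ induces the zero map
\[ \pi_*\Phi_V(G^{\wedge n})\longrightarrow\pi_*L_K\Phi_VG. \]
\end{definition}

The same then holds for all larger $n$, because $c_{n+1}$ factors through $c_n$.

\begin{proposition}\label{prop:countable}
If $X$ has countable homotopy groups and the $v_h$-periodic Goodwillie tower converges on $X$, then $X$ is $v_h$-nilpotent.
\end{proposition}

\begin{proof}
Let $\Psi$ be whichever of $\Phi_V$ and $L_K\Phi_V$ satisfies the condition of Definition \ref{def:convergence}. The spaces $X$ and $P_nX$ have countable homotopy groups, hence so do their images under $\Phi_V$. The same is true for $L_K\Phi_V\simeq L_h\Sph\wedge\Phi_V$, since $\pi_*L_h\Sph$ is countable.

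For a tower of countable abelian groups, $\lim^1$ is either zero or uncountable, and it is zero exactly when the tower is Mittag-Leffler \cite{Gr}. The Milnor sequence therefore gives $\pi_j\Psi X=\lim_n\pi_j\Psi P_nX$. This group is countable and completely metrisable, so it is discrete by Baire's theorem. In other words, it injects into $\pi_j\Psi P_nX$ for some $n$. By periodicity, one $n$ works for all $j$.

It remains to recall why $c_{n+1}$ becomes null in $\Omega P_nX$ (cf.\ \cite{CS}). This map factors through the commutator of the $n+1$ inclusions $G\to\Omega\bigvee_{i=0}^n\Sigma G$. The maps which collapse wedge summands form a strongly cocartesian $(n+1)$-cube with compatible sections, and $\Omega P_n$ turns it into a cartesian cube. So a homotopy class of maps into $\Omega P_n(\bigvee_i\Sigma G)$ is trivial if it is killed by each of the $n+1$ collapses. The commutator has this property.
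\end{proof}

Let $W\to G$ be a pointed map from a connected finite complex. Taking commutators pointwise gives maps
\[ W\wedge\Omega^kG\longrightarrow\Omega^kG,\qquad k\geq0. \]
Whenever we have a map $W\wedge Y\to Y$ and a subspace $U\subset\wK_*Y$, we write $W\cdot U$ for the image of $\wK_*W\otimes U$, and $W^n\cdot U$ for the $n$-fold iterate. The next result is an analogue of Engel's theorem. It involves neither Goodwillie calculus nor countability.

\begin{theorem}\label{thm:Engel}
Let $X$ be $v_h$-nilpotent. For every $W\to G$ as above, every $k\geq0$ and every finite-dimensional $U\subset\wK_*\Omega^kG$, we have $W^n\cdot U=0$ for large $n$.
\end{theorem}

\begin{proof}
We may assume that $W$ has a single $0$-cell. We use induction on $\dim W$, for all $k$ at once, the case of a point being trivial. Let $W'$ be the skeleton of $W$ of codimension one. By cellular approximation, the reduced diagonal $W\to W^{\wedge r}$ factors through $W'^{\wedge r}$ for each $r\geq2$. Put $Y=\Omega^kG$, and let $\sigma\colon\wK_*\Omega Y\to\wK_*Y$ be the homology suspension.

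\emph{Step 1: there are an $n$ and a finite-dimensional $U'\subset\wK_*\Omega Y$ with $W^n\cdot U\subset\sigma U'$.} The bar construction on $\Omega Y$ exhibits the base component of $Y$ as the colimit of spaces
\[ \Sigma\Omega Y=B_1\to B_2\to\cdots,\qquad B_r/B_{r-1}\simeq(\Sigma\Omega Y)^{\wedge r}. \]
These are reduced functors of $Y$. Their assembly maps therefore turn $W\wedge Y\to Y$ into compatible maps $W\wedge B_r\to B_r$. On $B_1$ we get the suspension of the given action on $\Omega Y$. On $B_r/B_{r-1}$ we get the composite
\[ W\wedge(\Sigma\Omega Y)^{\wedge r}\longrightarrow W^{\wedge r}\wedge(\Sigma\Omega Y)^{\wedge r}\simeq(W\wedge\Sigma\Omega Y)^{\wedge r}\longrightarrow(\Sigma\Omega Y)^{\wedge r}, \]
whose first arrow is the reduced diagonal.

As $W$ is connected, $W\cdot U$ comes from the base component, and hence from a finite-dimensional subspace $U_r\subset\wK_*B_r$ for some $r$. Suppose that $r\geq2$. The image of $U_r$ in $\wK_*(B_r/B_{r-1})$ comes from $(\Sigma Z)^{\wedge r}$ for some finite complex $Z\to\Omega Y$. The action of $W^{\wedge n}$ on $(\Sigma Z)^{\wedge r}$ factors through the $r$-th smash power of
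\[ W'^{\wedge n}\wedge\Sigma Z\longrightarrow\Sigma\Omega Y. \]
For large $n$, this map is zero on $\wK_*$, by the inductive hypothesis for $W'$ and $k+1$. So $W^n\cdot U_r$ comes from a finite-dimensional subspace of $\wK_*B_{r-1}$. Repeating the argument, we reach $B_1$.

\emph{Step 2: high suspensions are killed.} Take $C$ and $C\to S^N$ from Corollary \ref{cor:coefficients}. The action of $W$ commutes with $\sigma$, so we may apply Step 1 a total of $N$ times. This reduces us to the case where $U$ is the image of $\wK_*\Sigma^NZ$, for a map $\Sigma^NZ\to Y$ with $Z$ finite. Consider the composites
\[ f\colon\Sigma^aC\wedge Z\longrightarrow W^{\wedge n}\wedge C\wedge Z\longrightarrow W^{\wedge n}\wedge\Sigma^NZ\longrightarrow Y, \]
where the first arrow comes from any map $\Sigma^aC\to W^{\wedge n}\wedge C$. By the corollary, their images span $W^n\cdot U$.

The complex $V=C\wedge Z$ has type at least $h$ and does not depend on $n$. The adjoint $\Sigma^{a+k}V\to G$ of $f$ factors through $c_{n+1}$. For large $n$, every such $f$ therefore represents zero in $\pi_aL_K\Phi_VY$. The natural map
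\[ \Phi_VY\longrightarrow\Phi_V\Omega^\infty(K\wedge Y)\simeq F(V,K\wedge Y) \]
has a $K$-local target, so the stable map $\Sigma^aV\to K\wedge Y$ defined by $f$ is null. Thus $f$ is zero on $\wK_*$, and $W^n\cdot U=0$.
\end{proof}

Taking $k=0$ and letting $U$ be the image of $\wK_*W$, we obtain Theorem \ref{thm:A}:

\begin{corollary}\label{cor:nilpotence}
Suppose that $X$ has countable homotopy groups and that the $v_h$-periodic Goodwillie tower converges on $X$. For every map $W\to\Omega X$ from a connected finite complex, the commutator $W^{\wedge n}\to\Omega X$ is zero on $\wK_*$ for large $n$.
\end{corollary}

\section{Loop Homology of Finite Complexes}\label{sec:finite}

We now study the Hopf algebra $H=K_*G$. Some care is needed at the prime $2$. There, $K_*$ carries a natural derivation $Q$ of odd degree with $Q^2=0$, and the interchange of smash factors induces
\[ x\otimes y\longmapsto y\otimes x+v_h\,Qy\otimes Qx \]
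(see \cite{Wu,St}). At odd primes we put $Q=0$ and use the Koszul sign rule. All subspaces below are graded and closed under $Q$, and Hopf algebras are understood with respect to this symmetry.

The skeleta of $G$ filter $H$, and this filtration is inherited by sub-Hopf algebras and their quotients. Since $Q$ lowers the filtration, the associated graded objects are ordinary connected graded Hopf algebras. By \cite[Theorem 4.4]{MM}, each of the Hopf algebras just mentioned is free over each of its sub-Hopf algebras. They are also conilpotent as coalgebras.

\begin{definition}\label{def:elliptic}
Such a Hopf algebra is \emph{elliptic} if it is finitely generated and can be reduced to $K_*$ in finitely many steps, each of which divides by the ideal generated by a primitive element $z$ which is central in the graded sense and has $Qz=0$.
\end{definition}

Conjugation in $G$ induces the adjoint action $\ad\colon H\otimes H\to H$, which is a map of coalgebras. We call a Hopf algebra $H'$ \emph{small} if it is generated by a finite-dimensional subcoalgebra $\Gamma$ which is stable under $\ad(H')$, and on which the augmentation ideal of $H'$ acts nilpotently.

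\begin{lemma}\label{lem:union}
If $X$ is $v_h$-nilpotent and has countable homotopy groups, then $H$ is the union of an increasing sequence of small sub-Hopf algebras.
\end{lemma}

\begin{proof}
Let $W\to G$ be as in Theorem \ref{thm:Engel}, and let $S\subset H$ be the image of $\wK_*W$. Then $K_*\oplus S$ is a subcoalgebra. We claim that every $y\in H$ is killed by $\ad(S)^n$ for large $n$.

The identity $gyg^{-1}=[g,y]\,y$ in $G$ gives
\[ \ad(x)y=\textstyle\sum c_2(x\otimes y')\,y'',\qquad\text{where }\Delta y=\sum y'\otimes y''. \]
If $x\in S$ and $y$ is primitive, this says that $\ad(x)y=c_2(x\otimes y)$. So the claim holds on the space $P$ of primitives, by Theorem \ref{thm:Engel}. It then holds for the diagonal action on $P^{\otimes r}$: a product of $n$ elements of $S$ acts by a sum of terms, in each of which at least $n/r$ elements of $S$ act on one tensor factor. For general $y$ in the augmentation ideal, take the largest $r$ for which the reduced coproduct $\overline\Delta^{(r)}y\in H^{\otimes r}$ is nonzero. It lies in $P^{\otimes r}$, and $\overline\Delta^{(r)}$ is equivariant. Hence $\ad(S)^n$ lowers $r$ for large $n$, and the claim follows by induction.

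Let $H'$ be the sub-Hopf algebra generated by $S$. The subcoalgebra $\Gamma=\ad(H')(K_*\oplus S)$ is finite-dimensional by the claim, and it shows that $H'$ is small. Now let $W$ run through an exhaustive sequence of finite subcomplexes of a countable model of $G$.
\end{proof}

\begin{lemma}\label{lem:Gorenstein}
A small Hopf algebra $H'$ is elliptic. Moreover, there is an integer $d$ such that for every free $H'$-module $F$, the groups $\Ext^s_{H'}(K_*,F)$ vanish for $s\neq d$, and $\Ext^d_{H'}(K_*,F)$ is naturally a shift of $K_*\otimes_{H'}F$.
\end{lemma}

\begin{proof}
We use induction on $\dim\Gamma$. If $\Gamma=K_*$, there is nothing to prove. Otherwise $\Gamma$ has nonzero primitives. They form a submodule for the adjoint action, which is nilpotent. So there is a primitive $0\neq z\in\Gamma$ which is killed by the augmentation ideal, and we can arrange that $Qz=0$. The identity $gy=(gyg^{-1})g$ shows that $z$ is central in the graded sense. The quotient $H''=H'/(z)$ is small, with a generating coalgebra of smaller dimension.

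The sub-Hopf algebra $N$ generated by $z$ is either $K_*[z]$ or $K_*[z]/(zu)$ for a polynomial $u$ in $z$. Both $H'$ and $F$ are free over $N$, so
\[ \RHom_{H'}(H'',F)\simeq\RHom_N(K_*,F). \]
In the first case this is $F/zF$, placed in degree $1$. In the second it is $uF\cong F/zF$, placed in degree $0$. As $F/zF$ is free over $H''$, the result follows from the inductive hypothesis and the equivalence
\[ \RHom_{H'}(K_*,F)\simeq\RHom_{H''}\bigl(K_*,\RHom_{H'}(H'',F)\bigr).\qedhere \]
\end{proof}

Write $\Sph[G]=\Sigma^\infty_+G$. The dualising spectrum of $X$ is $D_X=\Hom_{\Sph[G]}(\Sph,\Sph[G])$, viewed as a local system on $X$. If $X$ is finite, then $\Sph$ is a perfect $\Sph[G]$-module. For every local system of spectra $\mathcal F$, there is then a natural equivalence \cite{Kl}
\begin{equation}\label{eq:duality}
\holim_X\mathcal F\simeq\hocolim_X\,(\mathcal F\wedge D_X).
\end{equation}

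\begin{theorem}\label{thm:finite}
Let $X$ be a simply connected finite complex which is $v_h$-nilpotent; for instance, suppose that the $v_h$-periodic Goodwillie tower converges on $X$. Then $K_*\Omega X$ is elliptic and $K_*D_X$ is one-dimensional.
\end{theorem}

\begin{proof}
Let $\mathcal R=K\wedge\Sph[G]$, an $\mathbf E_1$-ring with homotopy $H$. Then $K$ is a perfect $\mathcal R$-module, with dual $K\wedge D_X$. Consequently $K_*D_X$ is nonzero and countable. There is a conditionally convergent spectral sequence
\[ \Ext^s_H(K_*,H)\Longrightarrow K_*D_X. \]

Write $H=\bigcup_iH_i$ as in Lemma \ref{lem:union}, and let $d_i$ be the integer attached to $H_i$ by Lemma \ref{lem:Gorenstein}. We have
\[ \RHom_H(K_*,H)\simeq\holim_i\RHom_{H_i}(K_*,H), \]
and the $i$-th term is concentrated in degree $d_i$ because $H$ is free over $H_i$. If $d_i\to\infty$, then the $E_2$-page vanishes, which is impossible. Passing to a subsequence, we may assume that $d_i=d$ is constant.

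Put $M_i=\Ext^d_{H_i}(K_*,H)$. The $E_2$-page consists of $\lim M_i$ on line $d$ and $\lim^1M_i$ on line $d+1$, so the spectral sequence collapses. It follows that $\lim^1M_i$ is countable. By \cite{Gr}, it vanishes and the tower $\{M_i\}$ is Mittag-Leffler. This holds uniformly in the internal degree, by periodicity. We also learn that $\lim M_i\neq0$.

Choose a basis of $H$ over $H_{i+1}$. By Lemma \ref{lem:Gorenstein}, it identifies the transition map $M_{i+1}\to M_i$ with a direct sum of shifted copies of the restriction
\[ \Ext^d_{H_{i+1}}(K_*,H_{i+1})\longrightarrow\Ext^d_{H_i}(K_*,H_{i+1}). \]
The source here is one-dimensional, and the dimension of the target is the rank of $H_{i+1}$ over $H_i$. Thus each transition map is either zero or injective, and it can only be bijective if $H_i=H_{i+1}$. Since the limit is nonzero, almost all transition maps are injective. The Mittag-Leffler condition then forces almost all of them to be bijective. Hence $H=H_i$ for large $i$, and Lemma \ref{lem:Gorenstein} gives both assertions.
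\end{proof}

\section{Divergence on Complexes and Manifolds}\label{sec:examples}

We first translate Theorem \ref{thm:finite} into statements about ordinary homology.

\begin{theorem}\label{thm:ordinary}
Let $X$ be a simply connected finite complex on which the $v_h$-periodic Goodwillie tower converges.
\begin{enumerate}
\item The algebra $H^*(X;\Q)$ satisfies Poincar\'e duality.
\item If $\dim X<2p^h-2$, then so does $H^*(X;\F_p)$.
\item If $H_*(\Omega X;\Z_{(p)})$ is torsion-free, then $X$ is rationally elliptic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The Eilenberg--Moore tower of the path fibration gives increasingly connected $G$-equivariant maps $\Sph[G]\to T_n$, where each $T_n$ is a finite spectrum. As $X$ is finite, we obtain increasingly connected maps from $D_X$ to the finite spectra $Y_n=\holim_XT_n$. The map $E_*D_X\to E_*Y_n$ factors through $\pi_*L_K(E\wedge D_X)$, which is free of rank one because $K_*D_X$ is one-dimensional. So $H_*(D_X;\Q)\to H_*(Y_n;\Q)$ has rank at most one for all $n$, and $\dim H_*(D_X;\Q)\leq1$.

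Now $H\Q\wedge D_X$ is nonzero, being the dual of a nonzero perfect module. It is therefore a local system of rank one, which is constant since $X$ is simply connected. By \eqref{eq:duality}, the module $H_*(X;\Q)$ is free of rank one over $H^*(X;\Q)$.

(2) The local system $K\wedge D_X$ of rank one $K$-modules is classified by a map from $X$ to $B\mathrm{Aut}_K(K)$. This space has no homotopy in degrees $1<i<2p^h-1$, so the local system is constant. By \eqref{eq:duality}, the module $K_*X$ is free of rank one over $K^*X$. In the given range of dimensions, this ring and this module are obtained from $H^*(X;\F_p)$ and $H_*(X;\F_p)$ by extension of scalars.

(3) The Atiyah--Hirzebruch spectral sequence of $G$ collapses, so $\gr H$ is the Hopf algebra $K_*\otimes H_*(G;\F_p)$. Since $H$ is free over its sub-Hopf algebras, its finite central series induces one on $\gr H$. Thus $H_*(G;\F_p)$ is nilpotent. It has finite depth by \cite{FHLT}, and hence polynomial growth by \cite{FHT1}. So $H_*(G;\Q)$ has polynomial growth as well, which rules out the hyperbolic case of the rational dichotomy \cite[\S33]{FHT2}.
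\end{proof}

For example, by (3) and the loop space decomposition of \cite{BT}, the tower diverges at every prime and height on every closed simply connected $4$-manifold with second Betti number at least $3$. For torsion complexes we find:

\begin{corollary}
Let $X$ be a simply connected finite complex with $\widetilde H_*(X;\Q)=0$ and $\widetilde H_*(X;\F_p)\neq0$. The $v_h$-periodic Goodwillie tower diverges on $X$ whenever $2p^h-2>\dim X$.
\end{corollary}

\begin{proof}
Otherwise $H^*(X;\F_p)$ is a Poincar\'e duality algebra of some dimension $n>0$. It vanishes in degree $1$, and hence in degree $n-1$. So its top class survives the Bockstein spectral sequence, and $H^n(X;\Q)\neq0$.
\end{proof}

\begin{remark}
The divergence theorems of \cite{BH} follow at once from Theorem \ref{thm:finite}. For a wedge of at least two spheres, and for a Moore space, $K(h)_*\Omega X$ is a tensor algebra on at least two generators. Such an algebra has no nonzero central primitive, so it is not elliptic.
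\end{remark}

Finally, we turn to spaces which satisfy Poincar\'e duality and are rationally elliptic, but on which the tower diverges nonetheless.

\begin{theorem}\label{thm:Lie}
Let $G\subset U(k)$ be a compact connected Lie group with $p$-torsion in its integral homology. There is a height $h$ at which the periodic Goodwillie tower diverges on $BG$, and on the closed manifolds $U(N)/(G\times U(N-k))$ for all large $N$.
\end{theorem}

\begin{proof}
By Rao's theorem \cite{Rao}, the $p$-localisation of $G$ is not homotopy nilpotent. By Hopkins' criterion \cite{Ho}, there is then a height $h$ such that none of the commutator maps $G^{\wedge n}\to G$ is zero on $\wK_*$. Corollary \ref{cor:nilpotence}, with $W=G$, shows that the tower diverges on $BG$.

The manifold $X=U(N)/(G\times U(N-k))$ is the quotient of the Stiefel manifold $U(N)/U(N-k)$ by a free action of $G$. It is simply connected, and the connectivity of the classifying map $X\to BG$ tends to infinity with $N$. For large $N$, the loop map $\Omega X\to G$ therefore has a section $G\to\Omega X$. The iterated commutators of this section project to those of $G$, so none of them is zero on $\wK_*$. We conclude by Corollary \ref{cor:nilpotence} again.
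\end{proof}

\end{document}
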